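\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cyc}{{\operatorname{cyc}}}
\newcommand{\cur}{{\operatorname{cur}}}
\newcommand{\olog}{\omega_{\log}}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Growth of analytic cycles]{The order of growth of analytic cycles
and the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

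\begin{abstract}
We compute the least order of growth with which a real cohomology class of
degree $2p$ on a smooth affine variety can be written as a difference of
closed positive $(p,p)$-currents. It is the order of the pole which must be
allowed at infinity to bring the class into the $p$-th step of the Hodge
filtration. When the divisor at infinity is smooth and sufficiently ample,
this is the Hodge level of the class. We obtain a lower bound for the growth
of analytic cycles in every codimension, and show that it is sharp for
complements of smooth ample divisors in abelian varieties. Whether cycles
always attain it is left open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper relates the rate of growth of an analytic cycle on an affine
variety to the Hodge type of its cohomology class. By Grauert's Oka principle
\cite{grauert}, all rational classes of even degree on a smooth affine variety
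are classes of analytic cycles, whatever their Hodge type. Griffiths
\cite{griffiths} and Cornalba--Griffiths \cite{cg} proposed to recover the
lost Hodge theory by measuring how transcendental these cycles have to be.
For divisors, the exponential sequence does this. We are concerned with
arbitrary codimension.

Let $X$ be a connected smooth complex projective variety of dimension $n$, and
let $D=\sum d_iD_i$ be an ample effective divisor whose support $E=\sum D_i$
has simple normal crossings. Put $U=X-E$. By resolution of singularities,
every connected smooth affine variety is of this form. Choose a metric on
$\sO(D)$ with positive curvature form $\omega$, and let $\rho=1/\|s_D\|$,
where $s_D$ is the canonical section. If $D$ is the hyperplane section at
infinity of $U\subset \C^N$, then $\rho$ is comparable to $1+|z|$.

Fix $p$ with $1\le p\le n/2$, and put $q=n-p$ and $U_r=\{\rho<r\}$. The
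\emph{counting function} and the \emph{order} of a closed positive
$(p,p)$-current $T$ on $U$ are
\[
n(T,r)=\int_{U_r}T\wedge\omega^q,\qquad
\ord T=\limsup_{r\to\infty}\frac{\log^+ n(T,r)}{\log r}.
\]
For an analytic cycle $Z=\sum c_iZ_i$ we use $n(Z,r)=\sum|c_i|\,n([Z_i],r)$.
Algebraic cycles have bounded counting function.

We attach four numbers to a class $\alpha\in H^{2p}(U,\R)$. The first two
measure growth:
\begin{itemize}
\item $\lambda_\cur(\alpha)$ is the infimum of $\max(\ord T^+,\ord T^-)$ over
all closed positive $(p,p)$-currents $T^\pm$ such that $T^+-T^-$ has class
$\alpha$;
\item if $\alpha$ is rational, $\lambda_\cyc(\alpha)$ is the infimum of the
orders of integral analytic cycles whose class is a positive multiple of
$\alpha$.
\end{itemize}
Clearly $\lambda_\cyc\ge\lambda_\cur$. The other two are Hodge-theoretic:
\begin{itemize}
\item the \emph{level} $\ell(\alpha)$ is the least $j\ge0$ such that
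$\alpha\in F^{p-j}H^{2p}(U,\C)$;
\item the \emph{pole order} $\mu(\alpha)$ is the least real $\lambda\ge0$ such
that $\alpha$ comes from
$\mathbb{H}^{2p}(X,\Omega^{\ge p}_X(\log E)(\lfloor\lambda D\rfloor))$.
\end{itemize}

\begin{Th}[see Theorems \ref{t.lower} and \ref{t.upper}]\label{T1}
For every $\alpha\in H^{2p}(U,\R)$ we have
$\lambda_\cur(\alpha)=\mu(\alpha)$. In particular, $\lambda_\cur$ takes
finitely many values, all rational, and every analytic cycle of class $\alpha$
has order at least $\mu(\alpha)$.
\end{Th}

When $D$ is smooth, the pole order can be compared with the level. Consider
the condition
\begin{description}
\item[(V)] $H^b(X,\Omega^a_X(kD))=0$ for all $a\ge0$ and $b,k\ge1$.
\end{description}
It holds for smooth members of all large multiples of a given ample class, and
for every ample divisor on an abelian variety.

\begin{Th}[see Proposition \ref{p.level} and Theorem \ref{t.lower}]\label{T2}
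Suppose that $D$ is smooth, and let $0\ne\alpha\in H^{2p}(U,\R)$. There is
$c>0$ such that every analytic cycle $Z$ of class $\alpha$ satisfies
$n(Z,r)\ge c\,r^{\ell(\alpha)}$ for large $r$. Under {\rm(V)}, we have
$\lambda_\cur(\alpha)=\ell(\alpha)$.
\end{Th}

For instance, a class on $X$ with a non-zero component of type $(0,2p)$ cannot
be represented on $U$ by a cycle of order less than $p$. The next result shows
that cycles do attain these bounds, for each level between $0$ and $p$ (see
Example \ref{e.all}).

\begin{Th}[see Theorem \ref{t.cycles}]\label{T3}
Suppose that $D$ is smooth, and that $\alpha$ is the restriction of a class
$\bar\alpha\in H^{2p}(X,\Q)$.

{\rm a)} If $X$ is a power of a very general principally polarised abelian
variety, then $\lambda_\cyc(\alpha)=\ell(\alpha)$.

{\rm b)} If $H^2(X,\sO(D))=0$ and $\bar\alpha$ is a polynomial in classes of
degree $2$ with $\bar\alpha^{0,2p}\ne0$, then $\lambda_\cyc(\alpha)=p$.

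In both cases the infimum is attained.
\end{Th}

On an arbitrary abelian variety we get a complete answer, for classes coming
from $X$, by minimising the volume at each radius. Let $v(\alpha,r)$ be the
infimum of $n(Z,r)$ over all analytic cycles $Z$ on $U_r$, with real
coefficients, whose class is $\alpha|_{U_r}$.

\begin{Th}[see Theorem \ref{t.volume}]\label{T4}
Let $D$ be a smooth ample divisor on an abelian variety $X$, and let
$\alpha\ne0$ be the restriction of a class in $H^{2p}(X,\R)$. There are
$c,C>0$ such that, for large $r$,
\[
c\,r^{\ell(\alpha)}\le v(\alpha,r)\le C\,r^{\ell(\alpha)}.
\]
\end{Th}

Thus the volumes of analytic cycles determine the level exactly. No case of
the Hodge conjecture is assumed here.

\subsection*{Relationship with previous work}
For $p=1$, the link between the order of a divisor and the groups
$H^2(X,\sO(kD))$ goes back to \cite{griffiths,cg}. We are not aware of an
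earlier determination of $\lambda_\cur$ for $p\ge2$, nor of a lower bound
which distinguishes all the levels.

The tools are classical. Twisted logarithmic de Rham complexes are studied in
\cite{ev}, and Binda and Saito \cite{bs} use them as targets for the classes
of algebraic cycles with modulus. The comparison of pole orders with the Hodge
filtration rests on a theorem of Griffiths and Deligne \cite{deligne}. Our
mass estimates are of Chern--Levine--Nirenberg type \cite{cln}. B\'ezout's
inequality fails for divisors of finite order \cite{cs}, but it holds on
average \cite{carlson,gruman}. We prove the version we need with Gaussian
sections, in the manner of Shiffman and Zelditch \cite{sz}.

\subsection*{Perspectives}
The problem of least growth is solved here completely for currents, but only
in part for cycles. We do not prove that $\lambda_\cyc=\mu$ in general, and we
give no upper bound for $\lambda_\cyc$ outside the ring generated by algebraic
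classes and classes of degree $2$. Theorem \ref{T1} shows that any further
obstruction would have to distinguish analytic cycles from closed positive
currents.

\subsection*{Organisation of this paper}
Section \ref{s.pole} describes the pole order by duality and compares it with
the level. The lower bound is proved in Section \ref{s.lower}, and the matching
upper bound for currents in Section \ref{s.upper}. Section \ref{s.bezout}
contains the B\'ezout estimate, which is applied in Section \ref{s.cycles} to
construct cycles.

\subsection*{Notation and terminology}
Sheaves are taken in the analytic topology. We normalise $d^c$ by
$dd^c=\frac i\pi\partial\bar\partial$. The metric on $\sO(D)$ is the product
of metrics on the $\sO(D_i)$ for which the canonical sections satisfy
$\|s_i\|<1$. We put
\[
\tau_i=-\log\|s_i\|,\qquad \tau=\log\rho=\sum d_i\tau_i,\qquad
\Sigma_R=\{R\le\tau\le R+1\}.
\]
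Then $0<\tau_i\le\tau$, the forms $\theta_i=dd^c\tau_i$ extend smoothly to
$X$, and $dd^c\tau=\omega$ on $U$. We also use the Hermitian metric
\[
\olog=\omega+\sum d\tau_i\wedge d^c\tau_i
\]
on $U$. Forms with logarithmic poles are bounded for $\olog$, and
$\int_{U_r}\olog^n=O((\log r)^n)$. By ``$D$ is smooth'' we mean that $D=E=D_1$.
In this case
\begin{equation}\label{eq.rho}
dd^c\rho=\rho\,\olog .
\end{equation}
The letters $c,C$ stand for positive constants which may change from line to
line. They never depend on $r$ or $R$, nor on the current or cycle to which an
estimate is applied.

\section{The filtration by the order of the pole}\label{s.pole}

\subsection{Twisted logarithmic complexes}
For $\lambda\ge0$, put $\lfloor\lambda D\rfloor=\sum\lfloor\lambda
d_i\rfloor D_i$ and
\[
\Omega^\bullet_\lambda=\Omega^\bullet_X(\log E)(\lfloor\lambda D\rfloor),
\qquad
\check\Omega^\bullet_\lambda=\Omega^\bullet_X(\log E)(-E-\lfloor\lambda
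D\rfloor).
\]
Both are stable under $d$. The following lemma is well known
(cf.\ \cite[\S2]{ev}).

\begin{lemma}\label{l.exact}
The inclusion $\Omega^\bullet_0\to\Omega^\bullet_\lambda$ is a
quasi-isomorphism. The complex $\check\Omega^\bullet_\lambda$ is exact at
every point of $E$.
\end{lemma}

\begin{proof}
Take local coordinates in which $E$ is a union of coordinate hyperplanes and
$D_i=\{t=0\}$. Contraction with $\xi=t\partial_t$ preserves
$\Omega^\bullet_X(\log E)(B)$ for every $B=\sum b_jD_j$. Hence the Lie
derivative $L_\xi$ is homotopic to zero on this complex and on its quotient by
$\Omega^\bullet_X(\log E)(B-D_i)$. On the quotient, $L_\xi$ is multiplication
by $-b_i$. So the quotient is exact if $b_i>0$, which gives the first claim.

On a stalk of $\check\Omega^\bullet_\lambda$ at a point of $D_i$, the operator
$L_\xi$ multiplies the coefficient of $t^k$ by $k$, and only exponents $k\ge1$
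occur. It is therefore bijective, which gives the second claim.
\end{proof}

By \cite[3.1.8]{deligne}, it follows that
$\mathbb{H}^*(X,\Omega^\bullet_\lambda)=H^*(U,\C)$. We set
\[
P_\lambda=\ker\bigl(H^{2p}(U,\C)\to
\mathbb{H}^{2p}(X,\Omega^{<p}_\lambda)\bigr).
\]
This is the image of $\mathbb{H}^{2p}(X,\Omega^{\ge p}_\lambda)$. The spaces
$P_\lambda$ increase with $\lambda$, and $P_0=F^p$. For a large integer
$\lambda$, Serre vanishing gives $H^{2p-a}(X,\Omega^a_\lambda)=0$ for all
$a<p$, so that $P_\lambda=H^{2p}(U,\C)$. The step function
$\lambda\mapsto\lfloor\lambda D\rfloor$ is right continuous. Hence
$\mu(\alpha)=\min\{\lambda\mid\alpha\in P_\lambda\}$ exists, and it lies in a
finite subset of $\bigcup_i d_i^{-1}\Z$ independent of $\alpha$.

\subsection{Duality}
Let $\sA^{0,b}$ be the sheaf of smooth $(0,b)$-forms on $X$. Put
\[
\sA^{a,b}_\lambda=\Omega^a_\lambda\otimes_\sO\sA^{0,b},\qquad
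\check\sA^{a,b}_\lambda=\check\Omega^a_\lambda\otimes_\sO\sA^{0,b}.
\]
The total complexes $\sA_\lambda$ and $\check\sA_\lambda$ are fine resolutions
of $\Omega^\bullet_\lambda$ and $\check\Omega^\bullet_\lambda$. We write $F^k$
for the part with $a\ge k$.

\begin{lemma}\label{l.dual}
Let $u\in\Gamma(X,\sA^{2p}_\lambda)$ be a closed form whose class is not in
$P_\lambda$. There is a closed form
$\varphi\in\Gamma(X,F^{q+1}\check\sA^{2q}_\lambda)$ with
$\int_Xu\wedge\varphi\ne0$. On some neighbourhood of $E$ we have
$\varphi=d\eta$, with $\eta$ a section of $\check\sA^{2q-1}_\lambda$.
\end{lemma}

\begin{proof}
The product of a section of $\sA_\lambda$ and a section of
$\check\sA_\lambda$ is a smooth form on $X$, because
$\Omega^\bullet_X(\log E)(-E)\subset\Omega^\bullet_X$. By Stokes' theorem,
integration is therefore a pairing of complexes between
$\Gamma(X,\sA_\lambda/F^p)$ and $\Gamma(X,F^{q+1}\check\sA_\lambda)$.

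The pairing $\Omega^a_\lambda\otimes\check\Omega^{n-a}_\lambda\to\Omega^n_X$
is perfect, and $a<p$ is equivalent to $n-a\ge q+1$. Serre duality and the
five lemma show that the induced pairing between
$\mathbb{H}^{2p}(X,\Omega^{<p}_\lambda)$ and
$\mathbb{H}^{2q}(X,\check\Omega^{\ge q+1}_\lambda)$ is perfect. This yields
$\varphi$.

By Lemma \ref{l.exact}, the sheaf-theoretic restriction of
$\check\sA_\lambda$ to the compact set $E$ is a bounded exact complex of soft
sheaves. Its complex of global sections is then exact, which yields $\eta$.
\end{proof}

\subsection{Comparison with the Hodge filtration}

\begin{prop}\label{p.level}
If $D$ is smooth, then $P_m\subset F^{p-m}$ for every integer $m\ge0$, with
equality under {\rm(V)}. Hence $\mu\ge\ell$, with equality under {\rm(V)}.
\end{prop}

\begin{proof}
As $F^0=H^{2p}(U,\C)$, we may assume $m\le p$. Let $\Pi^\bullet$ be the
complex with
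\[
\Pi^a=\Omega^a_X((a-p+m+1)D)\ \text{ for }a\ge p-m,\qquad
\Pi^a=0\ \text{ for }a<p-m.
\]
The inclusion $\Omega^{\ge p-m}_X(\log D)\to\Pi^\bullet$ is a
quasi-isomorphism \cite[3.1.11]{deligne}. So the image of
$\mathbb{H}^{2p}(X,\Pi^\bullet)$ in $H^{2p}(U,\C)$ is $F^{p-m}$. For $a\ge p$
we have $\Omega^a_m\subset\Omega^a_X((m+1)D)\subset\Pi^a$, whence
$P_m\subset F^{p-m}$.

For $a<p$ we have instead $\Pi^a\subset\Omega^a_X(mD)\subset\Omega^a_m$. The
map $\Omega^{\ge p-m}_X(\log D)\to\Omega^{<p}_m$ thus factors through
$\Pi^{<p}$. Under (V), we have $H^{2p-a}(X,\Pi^a)=0$ for all $a<p$, hence
$\mathbb{H}^{2p}(X,\Pi^{<p})=0$. This gives $F^{p-m}\subset P_m$.
\end{proof}

\section{The lower bound}\label{s.lower}

\subsection{Mass estimates}
The counting function is defined with $\omega$, while the forms of Lemma
\ref{l.dual} are naturally measured with $\olog$. For closed positive
currents, the difference is small.

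\begin{lemma}\label{l.cln}\
\begin{enumerate}
\item Let $R\in\R$, and let $S$ be a closed positive current of bidimension
$(1,1)$ defined near $\{\tau\le R+2\}$. Then
\[
\int_{\Sigma_R}S\wedge d\tau\wedge d^c\tau\le C\int_{\tau\le R+2}S\wedge\omega.
\]
\item Let $R\ge1$, and let $T$ be a closed positive $(p,p)$-current on
$\{\tau<R+n+1\}$. Then
\[
\int_{\Sigma_R}T\wedge\olog^q\le CR^{2q}\,n(T,e^{R+n+1}).
\]
If $D$ is smooth, the factor $R^{2q}$ may be omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth convex non-increasing function $g$ on $\R$ with bounded
derivative, such that $g=0$ on $[2,\infty)$, $g\ge1$ on $(-\infty,1]$ and
$g''\ge1$ on $[0,1]$. Write $g_R$, $g'_R$, $g''_R$ for the values of $g$,
$g'$, $g''$ at $\tau-R$. Then $g_R$ has compact support in $U$, and
\[
dd^cg_R=g''_R\,d\tau\wedge d^c\tau+g'_R\,\omega.
\]
Since $\int S\wedge dd^cg_R=0$, we get
\begin{equation}\label{eq.cln}
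\int g''_R\,S\wedge d\tau\wedge d^c\tau=\int|g'_R|\,S\wedge\omega
\le C\int_{\tau\le R+2}S\wedge\omega.
\end{equation}
This proves (1). If $D$ is smooth, then
$\olog^q=\omega^q+q\,\omega^{q-1}\wedge d\tau\wedge d^c\tau$, and (2) follows
from (1) with $S=T\wedge\omega^{q-1}$.

In general, put $\psi=\frac12\sum\tau_i^2$, so that
$dd^c\psi=\sum d\tau_i\wedge d^c\tau_i+\sum\tau_i\theta_i$. For a suitable
constant $C_1$, the closed form $\gamma=dd^c\psi+C_1R\,\omega$ satisfies
$\gamma\ge\olog$ on $\{\tau<R+n+1\}$. For $1\le k\le q$, take
$S=T\wedge\gamma^{k-1}\wedge\omega^{q-k}$ and $R'=R+q-k$. On the support of
$g_{R'}$ we have $0\le\psi\le CR^2$ and $g_{R'}\le CR$. Integration by parts
and \eqref{eq.cln} give
\begin{align*}
\int_{\tau\le R'+1}S\wedge\gamma
&\le\int\psi\,S\wedge dd^cg_{R'}+C_1R\int g_{R'}\,S\wedge\omega\\
&\le CR^2\int_{\tau\le R'+2}S\wedge\omega.
\end{align*}
We obtain (2) by applying this for $k=q,q-1,\dots,1$.
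\end{proof}

\subsection{The main estimate}

\begin{prop}\label{p.shell}
Let $\alpha\in H^{2p}(U,\C)$ with $\mu=\mu(\alpha)>0$. There are $c>0$ and
$R_0$ with the following property. Let $R\ge R_0$, and let $T$ be a closed
$(p,p)$-current with measure coefficients, defined near $\{\tau\le R+1\}$,
whose class is the restriction of $\alpha$. Then the mass of $T$ on $\Sigma_R$
for the metric $\olog$ is at least $c\,e^{\mu R}$.
\end{prop}

\begin{proof}
Choose $\lambda\in[0,\mu)$ so close to $\mu$ that the interval $(\lambda,\mu)$
misses $\bigcup d_i^{-1}\Z$. Then $1+\lfloor\lambda d_i\rfloor\ge\mu d_i$ for
all $i$. Represent $\alpha$ by $u\in\Gamma(X,\sA^{2p}_\lambda)$. Since
$\alpha\notin P_\lambda$, Lemma \ref{l.dual} provides $\varphi$ and $\eta$.
Near $E$ we have
\begin{equation}\label{eq.eta}
|\eta|_{\olog}\le C\prod\|s_i\|^{1+\lfloor\lambda d_i\rfloor}
\le C\rho^{-\mu}.
\end{equation}

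Let $\chi$ be a smooth function on $\R$, equal to $0$ on $(-\infty,0]$ and to
$1$ on $[1,\infty)$. The function $\chi_R=\chi(\tau-R)$ extends smoothly to
$X$. For large $R$, the product $\chi_R\eta$ is a global section of
$\check\sA_\lambda$. Put
\[
\varphi_R=\varphi-d(\chi_R\eta)=(1-\chi_R)\varphi-d\chi_R\wedge\eta.
\]
This closed form is supported in the compact set $\{\tau\le R+1\}$. As $T$ and
$u$ are cohomologous near that set,
\[
\int T\wedge\varphi_R=\int_Xu\wedge\varphi_R=\int_Xu\wedge\varphi.
\]
The last equality is Stokes' theorem for the smooth form $u\wedge\chi_R\eta$.

Now $\varphi$ lies in $F^{q+1}$, so it has no component of type $(q,q)$.
Therefore
\[
0\ne\int_Xu\wedge\varphi=-\int T\wedge d\chi_R\wedge\eta.
\]
The left hand side does not depend on $R$ or $T$. The form
$d\chi_R\wedge\eta$ is supported in $\Sigma_R$, and by \eqref{eq.eta} its norm
for $\olog$ is at most $Ce^{-\mu R}$. The claim follows.
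\end{proof}

\begin{thm}\label{t.lower}
Let $0\ne\alpha\in H^{2p}(U,\R)$. There are $c>0$ and $r_0$ such that, for
$r\ge r_0$ and for all closed positive $(p,p)$-currents $T^\pm$ on $U_r$ with
$T^+-T^-$ of class $\alpha|_{U_r}$,
\[
n(T^+,r)+n(T^-,r)\ge c\,r^{\mu(\alpha)}(\log r)^{-2q}.
\]
If $D$ is smooth, the logarithmic factor may be omitted. In particular,
$\lambda_\cur(\alpha)\ge\mu(\alpha)$.
\end{thm}

\begin{proof}
The mass measure of a positive $(p,p)$-current $T$ for $\olog$ is at most
$C\,T\wedge\olog^q$. If $\mu(\alpha)>0$, apply Proposition \ref{p.shell} to
$T^+-T^-$ and Lemma \ref{l.cln} (2) to $T^\pm$, with $R=\log r-n-1$. If
$\mu(\alpha)=0$, evaluate $T^+-T^-$ on a fixed closed form with compact
support which pairs non-trivially with $\alpha$.
\end{proof}

The same estimate restricts the curvature of vector bundles.

\begin{cor}
Let $\mathcal V$ be a Hermitian holomorphic vector bundle on $U$ whose
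curvature has norm $O(\rho^\lambda)$ for $\olog$, with $\lambda\ge0$. Then
$\mu(\operatorname{ch}_p\mathcal V)\le p\lambda$.
\end{cor}

\begin{proof}
The $p$-th Chern character form is closed of type $(p,p)$, and its mass on
$\Sigma_R$ is $O(R^ne^{p\lambda R})$. Apply Proposition \ref{p.shell}.
\end{proof}

\section{The upper bound for currents}\label{s.upper}

\subsection{Forms of prescribed growth}
Fix $\lambda>0$. Let $W$ be a coordinate polydisc of radius $1$ in $X$, with
coordinates $t_1,\dots,t_k,z_1,\dots,z_{n-k}$ such that
$E\cap W=\{t_1\cdots t_k=0\}$. We number the components so that $t_i$ defines
$D_i$, and we write $t_i=e^{-x_i+\sqrt{-1}\,y_i}$.

Consider the smooth forms on $W-E$ whose coefficients in the frame
$dx,dy,dz,d\bar z$ have the following property: each of their partial
derivatives in $x,y,z,\bar z$, of order $\ge0$, is $O(\rho^\lambda)$ on $K-E$
for every compact $K\subset W$. A change of coordinates transforms this frame
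by a matrix which is smooth on $W$, and smooth functions on $W$ have locally
bounded derivatives in $x,y,z,\bar z$. So these forms define a complex
$\sG_\lambda$ of fine sheaves on $X$. It contains $\sA_\lambda$, and it is
stable under conjugation and under decomposition into types.

\begin{lemma}\label{l.growth}
The complex $\Gamma(X,\sG_\lambda)$ computes $H^*(U,\C)$.
\end{lemma}

\begin{proof}
It suffices to show that the inclusion of $\sG_\lambda(W)$ in the de Rham
complex of $W-E$ is a homotopy equivalence. Let $\pi_i$ be the self-map of
$W-E$ which replaces $x_i$ by $1$. Let $K_i$ be contraction with
$\partial/\partial x_i$, followed by integration in $x_i$ starting from $1$.
Then $\mathrm{id}-\pi_i^*=dK_i+K_id$.

The function $\rho^\lambda$ is locally comparable to
$\exp(\lambda\sum d_ix_i)$, and $\lambda d_i>0$. Hence $K_i$ and $\pi_i^*$
preserve $\sG_\lambda(W)$. So $\pi^*=\pi_1^*\cdots\pi_k^*$ is homotopic to the
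identity on both complexes. Finally, $\pi^*$ sends every smooth form on $W-E$
into $\sG_\lambda(W)$. It is therefore a homotopy inverse of the inclusion.
\end{proof}

\begin{prop}\label{p.form}
Let $\lambda>0$. Every real class $\alpha\in P_\lambda$ is represented by a
closed real $(p,p)$-form $\Theta$ on $U$ with
$|\Theta|_{\olog}\le C\rho^\lambda$.
\end{prop}

\begin{proof}
Represent $\alpha$ by a closed form $u\in\Gamma(X,F^p\sA^{2p}_\lambda)$. As
$\alpha$ is real, Lemma \ref{l.growth} gives $u-\bar u=dw$ with
$w\in\Gamma(X,\sG^{2p-1}_\lambda)$. Write $w=w'+w''$, where $w'$ has
holomorphic degree $\ge p$ and $w''$ has antiholomorphic degree $\ge p$. The
closed form
\[
u-dw'=\bar u+dw''
\]
lies in $\Gamma(X,\sG_\lambda)$, and both of its degrees are $\ge p$. It is
thus of type $(p,p)$. We take its real part.
\end{proof}

\subsection{Positivity}

\begin{thm}\label{t.upper}
For every $\alpha\in H^{2p}(U,\R)$ we have
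$\lambda_\cur(\alpha)\le\mu(\alpha)$.
\end{thm}

\begin{proof}
Let $\lambda>\mu(\alpha)$, and let $\Theta$ be as in Proposition
\ref{p.form}. Take $\varepsilon>0$ so small that
$\frac\lambda p\,\omega+\varepsilon\theta_i\ge0$ for all $i$. Put
\[
f_0=\tfrac\lambda p\,\tau,\qquad f_i=f_0+\varepsilon\tau_i,\qquad
\sigma=dd^c\Bigl(e^{f_0}+\sum_{i\ge1} e^{f_i}\Bigr).
\]
We have $dd^ce^f=e^f(dd^cf+df\wedge d^cf)$ and
$\varepsilon\,d\tau_i=df_i-df_0$. It follows that
\[
c\,\rho^{\lambda/p}\,\olog\le\sigma\le
C\rho^{\lambda/p+\varepsilon}\,\olog.
\]
In particular, $\Theta$ is bounded for the K\"ahler metric $\sigma$. For a
large constant $M$, the closed forms $T^-=M\sigma^p$ and
$T^+=\Theta+M\sigma^p$ are therefore positive. Their difference has class
$\alpha$, and
\[
n(T^\pm,r)\le Cr^{\lambda+p\varepsilon}\int_{U_r}\olog^n
=O\bigl(r^{\lambda+p\varepsilon}(\log r)^n\bigr).
\]
We conclude by letting $\varepsilon$ tend to $0$, and then $\lambda$ to
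$\mu(\alpha)$.
\end{proof}

Theorem \ref{T1} is now proved. Theorem \ref{T2} follows from it, together
with Theorem \ref{t.lower} and Proposition \ref{p.level}.

\section{Cutting cycles by divisors}\label{s.bezout}

From now on, $D$ is smooth.

\subsection{The Bergman function}
We use H\"ormander's estimate in the following form
\cite[Th.~5.1]{demailly}. Let $M$ be a holomorphic line bundle on the Stein
manifold $U$, with a possibly singular metric of curvature $\ge\omega$. Then
every $\bar\partial$-closed $M$-valued $(n,1)$-form $f$ which is square
integrable for $\omega$ can be written $f=\bar\partial w$ with
$\|w\|\le C\|f\|$, where $C$ depends only on $n$.

For a Hermitian holomorphic line bundle $L$ on $U$, let $\mathcal H(L)$ be the
Hilbert space of holomorphic sections which are square integrable for
$\omega^n$. Its \emph{Bergman function} is
\[
b(x)=\sup\{|s(x)|^2\mid s\in\mathcal H(L),\ \|s\|\le1\}.
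\]

\begin{lemma}\label{l.bergman}
There are constants $c_0$ and $C$, depending only on $X$, $D$ and the metric
of $\sO(D)$, with the following property. Suppose that the curvature form
$\Theta$ of $L$ satisfies
\begin{equation}\label{eq.curv}
c_0\,\omega\le\Theta\le a\,\omega+a'\rho\,\olog
\end{equation}
with $a\ge1$ and $a'\ge0$. Then $|\log b|\le C(1+\log(a+a')+\tau)$.
\end{lemma}

\begin{proof}
Fix a finite atlas of $X$. Given $x\in U$, let $B$ be a coordinate ball with
centre $x$ and radius $\delta=c\,(a+a')^{-1}\rho(x)^{-2}$, with $c$ small.
Then $2B\subset U$, and $\rho$ is comparable to $\rho(x)$ on $2B$. Since
$\olog\le C\rho^2\omega$, we have $0\le\Theta\le C\delta^{-2}\omega$ on $2B$.
After rescaling to the unit ball, the local $dd^c$-lemma gives a potential for
$\Theta$ on $B$ which is bounded by a constant. Hence $L|_B$ has a holomorphic
frame $e$ with $\bigl|\log|e|\bigr|\le C$. The mean value inequality gives
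$b(x)\le C\delta^{-2n}$.

For the lower bound, cut off the function $\log|z-x|$ in a chart of fixed
size. This produces $G_x\le0$ on $X$ with
\[
G_x=\log\operatorname{dist}(\cdot,x)+O(1),\qquad dd^cG_x\ge-C\omega,
\]
uniformly in $x$. Give $L\otimes K_U^{-1}$ the metric induced by $L$ and
$\omega$, with its square multiplied by $e^{-2nG_x}$. If $c_0$ is large
enough, the curvature of this metric is $\ge\omega$.

Let $\kappa$ be a cut-off function supported in $B$, equal to $1$ on
$\frac12B$, with $|d\kappa|\le C/\delta$. H\"ormander's estimate yields a
section $w$ of $L$ with $\bar\partial w=\bar\partial(\kappa e)$ and
\[
\int_U|w|^2e^{-2nG_x}\omega^n\le
C\int_{B-\frac12B}\delta^{-2}\,\delta^{-2n}\,\omega^n\le C\delta^{-2}.
\]
The section $w$ is holomorphic near $x$, and the weight is not integrable at
$x$, so $w(x)=0$. Thus $s=\kappa e-w$ is holomorphic, $|s(x)|\ge c$ and
$\|s\|^2\le C\delta^{-2}$. Hence $b(x)\ge c\,\delta^2$.
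\end{proof}

\subsection{A B\'ezout estimate}
Let $(e_m)$ be an orthonormal basis of $\mathcal H(L)$, and let $(\zeta_m)$ be
independent standard complex Gaussian variables. The function
$\sum|e_m|^2=b$ is locally bounded. So the series $s=\sum\zeta_me_m$ converges
almost surely in $L^2_{\rm loc}$, hence locally uniformly, to a holomorphic
section of $L$. Its value at $x$ is Gaussian with variance $b(x)$. Therefore
\begin{equation}\label{eq.gauss}
\E\,\bigl|\log|s(x)|\bigr|\le\tfrac12|\log b(x)|+C.
\end{equation}

\begin{prop}\label{p.bezout}
Let $L$ satisfy \eqref{eq.curv}, and let $Z$ be an effective analytic cycle of
dimension $k\ge1$ on $U$. Almost surely, $Z'=Z\cdot\dv(s)$ is an effective
cycle of dimension $k-1$ and of class $c_1(L)[Z]$. For $r\ge2$,
\[
\E\,n(Z',r)\le C(a+a'r+\log r)\,n(Z,e^3r),
\]
where $C$ does not depend on $L$.
\end{prop}

\begin{proof}
The cycle $Z$ has countably many components, and $b>0$. So almost surely $s$
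does not vanish identically on any of them. The Poincar\'e--Lelong formula
then reads
\[
[Z']=\Theta\wedge[Z]+dd^c\bigl(\log|s|\,[Z]\bigr).
\]
Put $R=\log r$ and $S=[Z]\wedge\omega^{k-1}$, and let $\chi_R$ be as in the
proof of Proposition \ref{p.shell}. The form $dd^c\chi_R$ is supported in
$\Sigma_R$ and lies between $-C\olog$ and $C\olog$. Evaluating the formula on
$(1-\chi_R)\omega^{k-1}$, we find
\[
n(Z',r)\le\int_{\tau\le R+1}S\wedge\Theta
+C\int_{\Sigma_R}\bigl|\log|s|\bigr|\,S\wedge\olog.
\]
By Lemma \ref{l.cln} (1), we have
$\int_{\Sigma_{R-i}}S\wedge\olog\le C\,n(Z,e^3r)$ for every integer $i\ge0$.
On $\Sigma_{R-i}$ we have $\rho\le e^{1-i}r$. Summing over $i$ shows that the
first term is at most $C(a+a'r)\,n(Z,e^3r)$.

By \eqref{eq.gauss} and Lemma \ref{l.bergman}, the expectation of the second
term is at most $C(1+\log(a+a')+\log r)\,n(Z,e^3r)$. Since
$1+\log(a+a')\le a+a'r$, the result follows.
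\end{proof}

\begin{cor}\label{c.order}
Assume $H^2(X,\sO(D))=0$. Let $\bar\alpha\in H^{2p}(X,\Q)$ be a sum of
products $\beta_1\cdots\beta_j\gamma$, where $\beta_i\in H^2(X,\Q)$ and
$\gamma$ is an algebraic class. Then a positive multiple of $\bar\alpha|_U$ is
the class of an integral analytic cycle $Z$ with
$n(Z,r)=O(r^j(\log r)^{2j})$.
\end{cor}

\begin{proof}
We may assume that there is a single product, that the $\beta_i$ are integral,
and that $\gamma$ is the class of a subvariety. Let $Z_0$ be the trace of this
subvariety on $U$. Its counting function is bounded.

The hypothesis implies that $P_1$ is all of $H^2(U,\C)$ when $p=1$. By
Proposition \ref{p.form}, $\beta_i|_U$ is represented by a closed real
$(1,1)$-form of norm $O(\rho)$ for $\olog$. Adding a large multiple of the
exact form \eqref{eq.rho}, we get a representative which satisfies
\eqref{eq.curv} for some $a,a'$. A closed real $(1,1)$-form with integral
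class is the curvature form of a Hermitian holomorphic line bundle. Call this
bundle $L_i$.

Given $Z_{i-1}$, put $Z_i=Z_{i-1}\cdot\dv(s)$ for a Gaussian section $s$ of
$L_i$. Apply Proposition \ref{p.bezout} and Markov's inequality at the radii
$r=2^m$. By the Borel--Cantelli lemma, almost surely
\[
n(Z_i,2^m)\le m^22^m\,n(Z_{i-1},e^32^m)
\]
for all large $m$. We fix such a section at each step and take $Z=Z_j$.
\end{proof}

\section{Cycles of least growth}\label{s.cycles}

The level of a class in $H^{2p}(X,\R)$ is defined as for $U$. The restriction
map $H^{2p}(X,\Q)\to H^{2p}(U,\Q)$ is strict for the Hodge filtration
\cite[2.3.5]{deligne}, and polarisable Hodge structures are semisimple. Hence
a rational (resp.\ real) class on $U$ which comes from $X$ has a rational
(resp.\ real) lift to $X$ of the same level.

\subsection{Cycles of least order}

\begin{lemma}\label{l.weyl}
Let $A$ be a very general principally polarised abelian variety, and let
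$X=A^m$. A class $\bar\alpha\in H^{2p}(X,\Q)$ of level $j$ is a sum of
products of $j$ classes in $H^2(X,\Q)$ and $p-j$ divisor classes.
\end{lemma}

\begin{proof}
Put $V=H^1(A,\Q)$ and $G=\operatorname{Sp}(V)$, and let
$\epsilon\in V\otimes V$ be the invariant tensor. We recall two facts from
\cite[Ch.~VI]{weyl}.
\begin{enumerate}
\item The irreducible constituents of $V^{\otimes2k}$ are the absolutely
irreducible representations $V_\nu$ whose highest weight $\nu$ is a partition
of even size $|\nu|\le2k$.
\item The $G$-maps between tensor powers of $V$ are spanned by composites of
permutations, contractions and insertions of $\epsilon$.
\end{enumerate}

The space $H^{2p}(X,\Q)=\Lambda^{2p}(V\otimes\Q^m)$ is a quotient of
$V^{\otimes2p}\otimes(\Q^m)^{\otimes2p}$. For $\bar\alpha\ne0$, let $2k$ be
the largest size $|\nu|$ of a weight for which $\bar\alpha$ has a non-zero
isotypic component. By (1), $\bar\alpha$ lifts to the sum of the images of the
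$G$-maps from $V^{\otimes2k}$ to this tensor product. By (2), $\bar\alpha$ is
then a sum of products of $k$ classes in $H^2(X,\Q)$ and $p-k$ classes in
$H^2(X,\Q)^G$. The latter have type $(1,1)$, so they are divisor classes. In
particular $j\le k$.

It remains to see that $j=k$ when $A$ is very general. Choose a $G$-map
$f:H^{2p}(X,\Q)\to V_\nu$ with $|\nu|=2k$ and $f(\bar\alpha)\ne0$. A point $J$
of Siegel space defines a Hodge structure of weight $2p$ on $V_\nu$, for which
$f$ is a morphism. Its extreme Hodge types are $(p+k,p-k)$ and $(p-k,p+k)$, as
one sees on a highest weight vector.

The subspace $F_J^{p-k+1}\subset V_\nu\otimes\C$ is therefore proper, and it
varies holomorphically with $J$. The intersection of all these subspaces is
stable under $G(\R)$, hence zero. So the condition
$f(\bar\alpha)\in F_J^{p-k+1}$ defines a proper closed analytic subset of
Siegel space. Outside it, $\bar\alpha$ has level $k$. There are only countably
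many triples $(m,p,\bar\alpha)$, and this concludes the proof.
\end{proof}

\begin{thm}\label{t.cycles}
In the two cases of Theorem \ref{T3}, suppose $\alpha\ne0$ and put
$\ell=\ell(\alpha)$. Then a positive multiple of $\alpha$ is the class of an
integral analytic cycle $Z$ with
\[
c\,r^\ell\le n(Z,r)\le C\,r^\ell(\log r)^{2\ell}
\]
for large $r$, and $\lambda_\cyc(\alpha)=\ell$. In case {\rm b)} we have
$\ell=p$.
\end{thm}

\begin{proof}
The lower bounds follow from Theorem \ref{T2}.

In case a), we have $H^2(X,\sO(D))=0$ because $D$ is ample on an abelian
variety. Choose the lift $\bar\alpha$ of level $\ell$, and apply Lemma
\ref{l.weyl} and Corollary \ref{c.order}.

In case b), the image of $\alpha$ in $H^{2p}(U,\C)/F^1=H^{2p}(X,\sO_X)$ is
$\bar\alpha^{0,2p}\ne0$, so $\ell=p$. Apply Corollary \ref{c.order} with
$j=p$.
\end{proof}

\begin{ex}\label{e.all}
Let $A$ be a very general elliptic curve and $X=(A\times A)^p$. Let $D$ be a
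smooth member of a multiple of the product polarisation. On the $i$-th factor
$A\times A$, choose a non-zero rational class
$\beta_i\in H^1(A)\otimes H^1(A)$, of type $(1,1)$ if and only if $i>j$. The
class $\beta_1\cdots\beta_p$ is primitive of level $j$. By the Gysin sequence
and the Lefschetz theorems, primitive cohomology injects into $H^{2p}(U,\Q)$.
So the restriction of this class has $\lambda_\cyc=j$. Thus all the values
$0,1,\dots,p$ occur in codimension $p$ on a single variety.
\end{ex}

\subsection{The least volume at a given radius}
Consider the following condition.
\begin{description}
\item[(G)] For $0\le j\le p$, the space $H^{p+j,p-j}(X)$ is spanned by
products of $j$ classes of type $(2,0)$ and $p-j$ classes of type $(1,1)$.
\end{description}
It holds for abelian varieties and for products of curves. Theorem \ref{T4} is
therefore a special case of the next statement.

\begin{thm}\label{t.volume}
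Assume {\rm(G)} and $H^2(X,\sO(D))=0$. Let $\alpha\ne0$ be the restriction of
a class in $H^{2p}(X,\R)$. Then
$c\,r^{\ell(\alpha)}\le v(\alpha,r)\le C\,r^{\ell(\alpha)}$ for large $r$.
\end{thm}

\begin{proof}
The lower bound follows from Theorem \ref{t.lower} and Proposition
\ref{p.level}.

By (G), products of rational classes of degree $2$ span $H^{2p}(X,\R)$. By
Corollary \ref{c.order}, the function $v(\cdot,r)$ is therefore a finite
seminorm on the image of this space in $H^{2p}(U,\R)$. In particular it is
continuous.

By (G) again, $\alpha$ is a sum of restrictions of products
$\beta_1\cdots\beta_p$, where $\beta_i\in H^2(X,\R)$ is of type $(1,1)$ for
$i>j=\ell(\alpha)$. It suffices to bound $v(\cdot,r)$ by $Cr^j$ on one such
product. The idea is to replace the $\beta_i$ by rational classes so close to
them that the loss of type $(1,1)$ is invisible on $U_r$.

Choose a linear map $\beta\mapsto\Theta_\beta$ which assigns to
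$\beta\in H^2(X,\R)$ a closed real $(1,1)$-form on $U$ of class $\beta|_U$. On
classes of type $(1,1)$, take the harmonic representatives on $X$. On a basis
of a complement, take the forms given by Proposition \ref{p.form} with
$\lambda=1$.

Fix $r\ge2$ and $0<\varepsilon\le1/r$. Choose rational classes $\beta'_i$ at
distance at most $\varepsilon$ from the $\beta_i$. Put $\varepsilon_i=1$ for
$i\le j$ and $\varepsilon_i=\varepsilon$ for $i>j$. Then
\[
\pm\Theta_{\beta'_i}\le C(\omega+\varepsilon_i\,\rho\,\olog).
\]
Both $\omega$ and $\rho\,\olog$ are exact on $U$. Adding multiples of them, we
obtain representatives $\Theta_i$ of the $\beta'_i|_U$ with
\[
\omega\le\Theta_i\le C(\omega+\varepsilon_i\,\rho\,\olog).
\]
Here and below, $C$ does not depend on $\varepsilon$ or on the $\beta'_i$.

Let $N\ge\max(c_0,\log r)$ be an integer such that all the $N\beta'_i$ are
integral. Then $N\Theta_i$ is the curvature form of a line bundle $L_i$ which
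satisfies \eqref{eq.curv} with $a=CN$ and $a'=CN\varepsilon_i$. Put $Z_0=U$
and $r_i=e^{3(p-i)}r$. By Proposition \ref{p.bezout}, we can choose
successively sections $s^{(i)}$ of $L_i$ such that the cycles
$Z_i=Z_{i-1}\cdot\dv(s^{(i)})$ satisfy
\[
n(Z_i,r_i)\le CN(1+\varepsilon_ir)\,n(Z_{i-1},r_{i-1}).
\]
Since $\varepsilon_ir\le1$ for $i>j$, we get $n(Z_p,r)\le CN^pr^j$. The cycle
$N^{-p}Z_p$ has class $\beta'_1\cdots\beta'_p|_U$. Therefore
\[
v(\beta'_1\cdots\beta'_p|_U,r)\le Cr^j.
\]
We conclude by letting $\varepsilon$ tend to $0$ with $r$ fixed, using the
continuity of $v(\cdot,r)$.
\end{proof}

\end{document}
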